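\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\rnn}{\mathbb{R}^{2n}}
\newcommand{\sn}{\mathcal{S}(\mathbb{R}^n)}
\newcommand{\spn}{\mathcal{S}'(\mathbb{R}^n)}
\newcommand{\snn}{\mathcal{S}(\mathbb{R}^{2n})}
\newcommand{\spnn}{\mathcal{S}'(\mathbb{R}^{2n})}
\newcommand{\OpW}{\operatorname{Op}_{\mathrm{W}}}
\newcommand{\OpBJ}{\operatorname{Op}_{\mathrm{BJ}}}
\DeclareMathOperator{\sinc}{sinc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Surjectivity of Born--Jordan Quantization]{A Short Proof of the Surjectivity of Born--Jordan Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cordero, de Gosson and Nicola proved that each continuous linear operator $\sn\to\spn$ has a Born--Jordan symbol in $\spnn$. This amounts to dividing an arbitrary temperate distribution by $\Theta(x,p)=\sinc(xp/2\hslash)$. We give a self-contained proof of about one page, which uses the quotient rule, Taylor's formula in one variable and the Hahn--Banach theorem. The same method yields their second result, on symbols which are entire functions of a prescribed exponential type.
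\end{abstract}

\maketitle

\section{Introduction}

A quantization rule turns a function or distribution of the position $x$ and the momentum $p$ into an operator. The oldest such rule was stated for polynomials by Born and Jordan \cite{bj}. Weyl's rule became the standard one, but that of Born and Jordan has come back into use in quantum mechanics and in time-frequency analysis; see \cite{bdo,gosson2}.

For symbols in $\spnn$ the two rules are related by
\begin{equation}\label{relation}
\OpBJ(a)=\OpW(b)\quad\Longleftrightarrow\quad \Theta\, a_\sigma=b_\sigma ,
\end{equation}
where $a_\sigma$ is the symplectic Fourier transform of $a$ and
\[
\Theta(z)=\sinc(xp/2\hslash),\qquad z=(x,p)\in\rnn,
\]
is Cohen's kernel \cite{cohen}; here $\sinc t=(\sin t)/t$ and $\sinc 0=1$. Since a Weyl symbol always exists, the search for a Born--Jordan symbol is a problem of division by $\Theta$. This function vanishes on infinitely many hypersurfaces, which crowd together at infinity. Cordero, de Gosson and Nicola \cite{cgn} showed that the division is nevertheless possible, and obtained the following result (Theorem \ref{main} below).

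\medskip
{\it Each continuous linear operator $\widehat A:\sn\to\spn$ equals $\OpBJ(a)$ for some $a\in\spnn$. The symbol $a$ is never unique.}
\medskip

The only earlier proofs we know are the two in \cite{cgn}. The first cuts phase space into cones and straightens the zero set in each of them by a nonlinear change of variables. It then cuts again into strips, divides on each strip with uniform bounds, and sums the resulting series. The second uses the same change of variables to verify two inequalities for $\Theta$, and then appeals to H\"ormander's proof of his theorem on division by polynomials \cite{hormander0}, which involves Whitney's extension theorem. The difficulty of the problem is also discussed in \cite[Section 2.4]{gn}.

Our proof needs no partition of unity, no change of variables and no earlier division theorem. By the Hahn--Banach theorem it is enough to bound a test function $\varphi$ in terms of $\Theta\varphi$. The quotient rule expresses $\partial^\alpha\varphi$ as a fraction with denominator $\Theta^k$, $k=|\alpha|+1$, whose numerator is a differential operator applied to $\Theta\varphi$. This numerator equals $\Theta^k\partial^\alpha\varphi$, so it vanishes to order $k$ wherever $\Theta$ vanishes. Taylor's formula along a ray through the origin then supplies the factor $|\Theta|^k$ which cancels the denominator.

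The ingredients are classical. The reduction to an a priori estimate, and the comparison of a point with a nearby zero, go back to H\"ormander \cite{hormander0}. Our inequality \eqref{near} is of the type introduced there and by \L ojasiewicz \cite{loja}, and a variant of it occurs in the second proof in \cite{cgn}. Combining such an inequality with the quotient rule is the usual way to divide functions which vanish to \emph{infinite} order on the zero set; see \cite[Chapter IV]{malgrange}. The simplification comes from noticing that, because \eqref{near} holds with exponent one, the finite order of vanishing which the numerator has automatically is already enough.

Replacing the rays by curves which stay in a ball, we also recover the other theorem of \cite{cgn} (Theorem \ref{mainball} below). It concerns the space $\mathcal A_r$ of symbols whose symplectic Fourier transform is supported in the ball $|z|\le r$.

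\medskip
{\it The passage from Born--Jordan symbols to Weyl symbols maps $\mathcal A_r$ onto itself for all $r\ge0$. It is injective on $\mathcal A_r$ exactly when $r<\sqrt{4\pi\hslash}$.}
\medskip

Section 2 contains the estimates, Section 3 recalls the two quantizations, and Section 4 deduces the theorems. The first result depends only on Sections \ref{notation}, \ref{global} and \ref{operators}.

\section{Notation and preliminary estimates}

\subsection{Notation}\label{notation}
We write $xp$ for the scalar product of $x,p\in\rn$, and $B_r$ for the closed ball $|z|\le r$ in $\rnn$. For a smooth function $\varphi$ and a set $K$ we put
\[
\|\varphi\|_N=\max_{|\alpha|+|\beta|\le N}\,\sup_{z\in\rnn}|z^\beta\partial^\alpha\varphi(z)|,\qquad
\|\varphi\|_{C^N(K)}=\max_{|\alpha|\le N}\,\sup_{K}|\partial^\alpha\varphi| .
\]
The norms $\|\cdot\|_N$ define the topology of $\snn$. Constants denoted by $C$ never depend on the function being estimated.

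We set $q(z)=xp/2\hslash$, so that $\Theta=\sinc q$ and $q(tz)=t^2q(z)$. Every derivative of $\sinc t=\int_0^1\cos(\tau t)\,d\tau$ is bounded, hence
\begin{equation}\label{growth}
|\partial^\alpha\Theta(z)|\le C_\alpha(1+|z|)^{|\alpha|}.
\end{equation}
In particular multiplication by $\Theta$ acts on $\snn$ and on $\spnn$.

\subsection{Division in the Schwartz space}\label{global}
We first bound a function, but none of its derivatives, in terms of its product with a power of $\Theta$.

\begin{proposition}\label{ray}
Let $k\ge1$ be an integer. If $f\in C^\infty(\rnn)$ and $g=\Theta^kf$ belongs to $\snn$, then
\[
|f(z)|\le(2\pi n)^k\|g\|_{2k},\qquad z\in\rnn .
\]
\end{proposition}

\begin{proof}
Fix $z$ and write $q=q(z)$. By continuity we may assume $\Theta(z)\neq0$. If $|q|\le\pi/2$, then $\Theta(z)\ge2/\pi$ and the bound is clear.

Otherwise let $m\pi$ be an integer multiple of $\pi$ nearest to $q$. Then $m\ne0$ and $m\pi/q\ge2/3$. The number $\lambda=\sqrt{m\pi/q}\ge1/2$ satisfies $\Theta(\lambda z)=0$ and
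\begin{equation}\label{near}
|1-\lambda|\le|1-\lambda^2|=\frac{|q-m\pi|}{|q|}\le\frac\pi2\,\frac{|\sin q|}{|q|}=\frac\pi2\,|\Theta(z)|.
\end{equation}
The function $G(t)=g(tz)=\Theta(tz)^kf(tz)$ vanishes at $t=\lambda$, together with its derivatives of order less than $k$. For $t\ge1/2$ we have
\[
|G^{(k)}(t)|=t^{-k}\Big|\sum_{|\gamma|=k}\frac{k!}{\gamma!}\,(tz)^\gamma(\partial^\gamma g)(tz)\Big|\le(4n)^k\|g\|_{2k}.
\]
Taylor's formula at $\lambda$ and \eqref{near} therefore give
\[
|\Theta(z)|^k|f(z)|=|G(1)|\le|1-\lambda|^k(4n)^k\|g\|_{2k}\le|\Theta(z)|^k(2\pi n)^k\|g\|_{2k}.
\]
Divide by $|\Theta(z)|^k$.
\end{proof}

Since $k$ is arbitrary, the quotient rule takes care of the derivatives.

\begin{proposition}\label{apriori}
If $\varphi\in C^\infty(\rnn)$ and $\Theta\varphi\in\snn$, then
\[
\|\varphi\|_N\le C_N\|\Theta\varphi\|_{3N+2},\qquad N=0,1,2,\dots
\]
\end{proposition}

\begin{proof}
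Every smooth $f$ satisfies
\[
\Theta^{k+1}\partial_jf=\big(\Theta\,\partial_j-k(\partial_j\Theta)\big)(\Theta^kf).
\]
By induction on $|\alpha|$ it follows that
\begin{equation}\label{quotient}
\Theta^{|\alpha|+1}\partial^\alpha\varphi=P_\alpha(\Theta\varphi),
\end{equation}
where $P_\alpha$ is a product of $|\alpha|$ operators of the form $\Theta\,\partial_j-k(\partial_j\Theta)$. Leibniz' rule and \eqref{growth} give $\|z^\beta P_\alpha\psi\|_M\le C\|\psi\|_{M+|\alpha|+|\beta|}$ for $\psi\in\snn$.

For $|\alpha|+|\beta|\le N$, apply Proposition \ref{ray} with $f=z^\beta\partial^\alpha\varphi$ and $k=|\alpha|+1$:
\[
\sup|z^\beta\partial^\alpha\varphi|\le(2\pi n)^k\|z^\beta P_\alpha(\Theta\varphi)\|_{2|\alpha|+2}\le C\|\Theta\varphi\|_{3N+2}.\qedhere
\]
\end{proof}

\subsection{Division on a ball}\label{local}
The two propositions in this subsection serve only for the spaces $\mathcal A_r$. The zero $\lambda z$ used above may lie outside $B_r$ although $z\in B_r$, so the rays have to be replaced by other curves.

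\begin{proposition}\label{aprioriball}
Let $r\ge\sqrt{4\pi\hslash}$. For all $\varphi\in C^\infty(\rnn)$,
\[
\|\varphi\|_{C^N(B_r)}\le C_{N,r}\|\Theta\varphi\|_{C^{3N+2}(B_r)},\qquad N=0,1,2,\dots
\]
\end{proposition}

\begin{proof}
In view of \eqref{quotient} it suffices to show, for $k\geq1$ and smooth $f$, that
\begin{equation}\label{supball}
|f(z)|\le C\|\Theta^kf\|_{C^{2k}(B_r)},\qquad z\in B_r .
\end{equation}
This is clear if $|xp|\le\pi\hslash$, where $\Theta\ge2/\pi$. The reflection $p\mapsto-p$ preserves $\Theta$ and $B_r$, so we may assume $xp\ge\pi\hslash$.

In the orthogonal coordinates $u=(x+p)/\sqrt2$, $v=(x-p)/\sqrt2$ we have $2xp=|u|^2-|v|^2$. Let $I=[0,\sqrt{r^2/2-\pi\hslash}\,]$. For $\omega,w\in\rn$ with $|\omega|=1$ and $|w|\le1$, consider the curve
\[
c(s)=(u(s),v(s))=\Big(\sqrt{r^2-2s^2+s^2|w|^2}\;\omega,\ sw\Big),\qquad s\in I.
\]
The radicand is at least $2\pi\hslash$, so each derivative of $c$ is bounded on $I$, uniformly in $\omega$ and $w$. Along the curve,
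\[
|c(s)|^2=r^2-2s^2(1-|w|^2)\le r^2,\qquad xp=r^2/2-s^2 .
\]
Every $z=(u,v)\in B_r$ with $xp\ge\pi\hslash$ lies on one of these curves. Indeed,
\[
r^2/2-xp=(r^2-|z|^2)/2+|v|^2\ge|v|^2 ,
\]
so $s=\sqrt{r^2/2-xp}$ belongs to $I$ and $v=sw$ for some $|w|\le1$. Then $|u|^2=2xp+|v|^2=r^2-2s^2+s^2|w|^2$, and we take $\omega=u/|u|$.

The function $h(s)=\Theta(c(s))=\sinc\big((r^2-2s^2)/4\hslash\big)$ is the same for all the curves. Since the zeros of $\sinc$ are simple, $h$ has finitely many zeros in $I$, each of order at most two. Let $s_0$ be one of them and $d$ its order. On a fixed neighborhood of $s_0$ in $I$ we have $|s-s_0|^d\le C|h(s)|$, and there Taylor's formula gives, for every $F\in C^\infty(I)$,
\[
|h(s)^kF(s)|\le|s-s_0|^{dk}\|h^kF\|_{C^{2k}(I)}\le C|h(s)|^k\|h^kF\|_{C^{2k}(I)} .
\]
Outside these neighborhoods $|h|$ has a positive lower bound. Hence
\[
\sup_I|F|\le C\|h^kF\|_{C^{2k}(I)}.
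\]
Take $F=f\circ c$. Then $h^kF=(\Theta^kf)\circ c$, and \eqref{supball} follows from the chain rule.
\end{proof}

The next fact is a weak form of \cite[Theorem 2.3.10]{hormander}. We include a direct proof, so that nothing in this paper rests on Whitney's extension theorem.

\begin{proposition}\label{support}
Let $r>0$ and let $T$ be a distribution supported in $B_r$. There are $C$ and $N$ such that $|T(\varphi)|\le C\|\varphi\|_{C^N(B_r)}$ for all $\varphi\in C^\infty(\rnn)$.
\end{proposition}

\begin{proof}
Let $d$ be the order of $T$, and consider the smooth function $F(t)=T(\varphi(t\,\cdot))$. For $0\le t<1$ choose a smooth $\chi_t$, equal to $1$ near $B_r$ and supported in $B_{(2-t)r}$, with $|\partial^\alpha\chi_t|\le C_\alpha(1-t)^{-|\alpha|}$. On its support $|tz|\le t(2-t)r\le r$, so
\[
|F^{(j)}(t)|=\big|T\big(\chi_t\,\partial_t^j[\varphi(t\,\cdot)]\big)\big|\le C_j(1-t)^{-d}\|\varphi\|_{C^{d+j}(B_r)} .
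\]
The assertion, with $N=2d+1$, now follows from
\[
T(\varphi)=F(1)=\sum_{j=0}^d\frac{F^{(j)}(0)}{j!}+\frac1{d!}\int_0^1(1-t)^dF^{(d+1)}(t)\,dt.\qedhere
\]
\end{proof}

\section{Weyl and Born--Jordan operators}\label{operators}

We keep the conventions of \cite{cgn}. With $\sigma(z,z')=px'-xp'$, the symplectic Fourier transform
\[
a_\sigma(z)=(2\pi\hslash)^{-n}\int_{\rnn}e^{-\frac i\hslash\sigma(z,z')}a(z')\,dz'
\]
extends to $\spnn$, where it is its own inverse. For $z_0=(x_0,p_0)$ let $\widehat T(z_0)\psi(x)=e^{\frac i\hslash(p_0x-\frac12p_0x_0)}\psi(x-x_0)$. The Weyl and Born--Jordan operators with symbol $a\in\spnn$ act on $\psi\in\sn$ by the weak integrals
\begin{align*}
\OpW(a)\psi&=(2\pi\hslash)^{-n}\int_{\rnn}a_\sigma(z)\,\widehat T(z)\psi\,dz,\\
\OpBJ(a)\psi&=(2\pi\hslash)^{-n}\int_{\rnn}\Theta(z)\,a_\sigma(z)\,\widehat T(z)\psi\,dz .
\end{align*}

The kernel of $\OpW(a)$ is obtained from $a$ by a partial Fourier transform and an invertible linear substitution. The Schwartz kernel theorem thus takes the following standard form \cite[Chapter 10]{gosson1}.

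\medskip
{\it The map $\OpW$ is a bijection from $\spnn$ onto the space of continuous linear operators $\sn\to\spn$.}
\medskip

Comparing the two definitions now gives \eqref{relation}. In other words, the Weyl symbol of $\OpBJ(a)$ is the image of $a$ under the map
\begin{equation}\label{map}
a\longmapsto(\Theta\,a_\sigma)_\sigma=(2\pi\hslash)^{-n}\,a\ast\Theta_\sigma .
\end{equation}

\section{Surjectivity and injectivity of Born--Jordan quantization}

We start with arbitrary temperate symbols.

\begin{theorem}[{\cite{cgn}}]\label{main}
The map \eqref{map} sends $\spnn$ onto itself. Consequently each continuous linear operator $\widehat A:\sn\to\spn$ equals $\OpBJ(a)$ for some $a\in\spnn$. The symbol $a$ is never unique.
\end{theorem}

\begin{proof}
Let $b\in\spnn$. Since $b_\sigma$ is temperate, Proposition \ref{apriori} shows that, for some $N$,
\[
|b_\sigma(\varphi)|\le C\|\varphi\|_N\le C'\|\Theta\varphi\|_{3N+2},\qquad\varphi\in\snn .
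\]
Thus $\Theta\varphi\mapsto b_\sigma(\varphi)$ is a well defined linear form on the subspace $\Theta\snn$ of $\snn$, bounded by $C'\|\cdot\|_{3N+2}$. By the Hahn--Banach theorem it extends, with the same bound, to some $T\in\spnn$. The identity $T(\Theta\varphi)=b_\sigma(\varphi)$ says that $\Theta T=b_\sigma$, so \eqref{map} sends $a=T_\sigma$ to $b$. If $b$ is the Weyl symbol of $\widehat A$, then $\widehat A=\OpBJ(a)$ by \eqref{relation}.

Finally, as observed in \cite{cgn}, $\Theta\delta_{z_0}=0$ whenever $\Theta(z_0)=0$. Adding $(\delta_{z_0})_\sigma$ to $a$ therefore leaves the operator unchanged.
\end{proof}

\begin{remark}
The Hahn--Banach theorem can be replaced by a formula which is linear in $b$. One subtracts from a test function its values on the zero set before dividing, as in \cite[Chapter V]{schwartz} and in the first proof in \cite{cgn}. Fix $\chi\in C_c^\infty((-\pi/2,\pi/2))$ with $\chi(0)=1$, and put
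\[
R\psi(z)=\sum_{m\in\mathbb Z\setminus\{0\}}\chi\big(q(z)-m\pi\big)\,\psi\Big(\sqrt{m\pi/q(z)}\;z\Big),
\]
each term being zero where its first factor is. The terms have disjoint supports. For $|t-m\pi|\le\pi/2$ the function $\sqrt{m\pi/t}$ lies between $1/2$ and $2$, and each of its derivatives is bounded uniformly in $m$. Hence $R$ is continuous on $\snn$.

On the zero set of $\Theta$ we have $\psi-R\psi=0$ and $z\cdot\nabla\Theta=\pm2$, so $L\psi=(\psi-R\psi)/\Theta$ extends to a smooth function. By Proposition \ref{apriori}, $L$ maps $\snn$ continuously into itself. Since $R(\Theta\varphi)=0$, we have $L(\Theta\varphi)=\varphi$, and one may take $T=b_\sigma\circ L$ in the proof above.
\end{remark}

We turn to symbols of exponential type.

\begin{definition}
Given $r\ge0$, we say that $a\in\mathcal A_r$ if $a$ is the restriction to $\rnn$ of an entire function on $\mathbb C^{2n}$ such that, for some $C,N>0$,
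\[
|a(\zeta)|\le C(1+|\zeta|)^Ne^{r|\operatorname{Im}\zeta|/\hslash},\qquad\zeta\in\mathbb C^{2n}.
\]
\end{definition}

The Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{hormander} states that a temperate distribution $a$ lies in $\mathcal A_r$ if and only if $a_\sigma$ is supported in $B_r$. In particular \eqref{map} sends $\mathcal A_r$ into itself.

\begin{theorem}[{\cite{cgn}}]\label{mainball}
For all $r\ge0$ the map \eqref{map} sends $\mathcal A_r$ onto itself. It is injective on $\mathcal A_r$ if and only if $r<\sqrt{4\pi\hslash}$.
\end{theorem}

\begin{proof}
The threshold is found as in \cite{cgn}. A zero of $\Theta$ satisfies $|z|^2\ge2|xp|\ge4\pi\hslash$, and equality holds at the zeros $z_0=(x_0,x_0)$ with $|x_0|^2=2\pi\hslash$. If $r<\sqrt{4\pi\hslash}$, then $1/\Theta$ is smooth near $B_r$, so \eqref{map} is a bijection of $\mathcal A_r$. If $r\ge\sqrt{4\pi\hslash}$, then $(\delta_{z_0})_\sigma$ is a nonzero element of $\mathcal A_r$ which is sent to $0$.

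It remains to prove surjectivity for $r\ge\sqrt{4\pi\hslash}$. Let $b\in\mathcal A_r$. By Propositions \ref{support} and \ref{aprioriball} there is $N$ such that
\[
|b_\sigma(\varphi)|\le C\|\varphi\|_{C^N(B_r)}\le C'\|\Theta\varphi\|_{C^{3N+2}(B_r)},\qquad\varphi\in\snn .
\]
As before, the Hahn--Banach theorem gives a linear form $T$ on $\snn$ with $T(\Theta\varphi)=b_\sigma(\varphi)$ and $|T(\psi)|\le C'\|\psi\|_{C^{3N+2}(B_r)}$. This bound shows that $T$ is a distribution supported in $B_r$. Hence $a=T_\sigma$ belongs to $\mathcal A_r$, and \eqref{map} sends it to $b$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bdo} P. Boggiatto, G. De Donno and A. Oliaro, \emph{Time-frequency representations of Wigner type and pseudo-differential operators}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4955--4981.

\bibitem{bj} M. Born and P. Jordan, \emph{Zur Quantenmechanik}, Z. Phys. \textbf{34} (1925), 858--888.

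\bibitem{cohen} L. Cohen, \emph{Generalized phase-space distribution functions}, J. Math. Phys. \textbf{7} (1966), 781--786.

\bibitem{cgn} E. Cordero, M. de Gosson and F. Nicola, \emph{On the invertibility of Born--Jordan quantization}, J. Math. Pures Appl. \textbf{105} (2016), 537--557; arXiv:1507.00144.

\bibitem{gosson1} M. de Gosson, \emph{Symplectic Methods in Harmonic Analysis and in Mathematical Physics}, Birkh\"auser, 2011.

\bibitem{gosson2} M. de Gosson, \emph{Born--Jordan Quantization: Theory and Applications}, Springer, 2016.

\bibitem{gn} M. de Gosson and F. Nicola, \emph{Born--Jordan pseudodifferential operators and the Dirac correspondence: beyond the Groenewold--van Hove theorem}, arXiv:1606.07796.

\bibitem{hormander0} L. H\"ormander, \emph{On the division of distributions by polynomials}, Ark. Mat. \textbf{3} (1958), 555--568.

\bibitem{hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, second edition, Springer, 1990.

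\bibitem{loja} S. \L ojasiewicz, \emph{Sur le probl\`eme de la division}, Studia Math. \textbf{18} (1959), 87--136.

\bibitem{malgrange} B. Malgrange, \emph{Ideals of Differentiable Functions}, Oxford University Press, 1966.

\bibitem{schwartz} L. Schwartz, \emph{Th\'eorie des distributions}, Hermann, Paris, 1966.

\end{thebibliography}

\end{document}
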